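\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bG}{\boldsymbol{\Gamma}}

\title{Base change conductors and congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

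\begin{document}
\maketitle

\begin{abstract}
Overkamp and Suzuki proved that Chai's base change conductor is additive in short exact sequences of semiabelian varieties which begin with a torus, and that it is not additive in general. We give short proofs of both statements. For the first, we divide the groups of rational points by suitable open subgroups and count dimensions. For the second, we compute with explicit elliptic curves. We then show that additivity implies the theorem of Chai, Yu, and de Shalit on isogenous tori by an elementary d\'evissage. Combined with local duality, the same d\'evissage shows that dual Abelian varieties have equal base change conductors.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a Henselian discretely valued field with ring of integers $\Og_K$ and \emph{perfect} residue field. For a semiabelian variety $G$ over $K$, we write $\mathscr{G}$ for its N\'eron lft-model and $\fg:=\Lie\mathscr{G}$, which is a lattice in $\Lie G$. Pick a finite separable extension $L/K$ over which $G$ has semiabelian reduction. Let $e$ be its ramification index and let $\fg_L$ be the Lie algebra of the N\'eron lft-model of $G_L$. The \emph{base change conductor} of Chai \cite{Chai} is the number
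$$c(G):=\frac{1}{e}\,\ell_{\Og_L}\bigl(\fg_L/(\fg\otimes_{\Og_K}\Og_L)\bigr),$$
where $\ell$ denotes length. It does not depend on $L$.

Consider an exact sequence
\begin{equation}\label{seq}
0\to T\to B\xrightarrow{\ f\ } A\to 0
\end{equation}
of semiabelian varieties over $K$. Chai \cite[8.1]{Chai} conjectured that $c(B)=c(T)+c(A)$ when $T$ is a torus and $A$ an Abelian variety, and asked whether these hypotheses can be dropped. The conjecture was first proven in the following cases:
\begin{itemize}
\item for finite residue fields, and for $K$ of characteristic zero, by Chai \cite[Theorem 4.1]{Chai}, with a second proof in characteristic zero by Cluckers, Loeser, and Nicaise \cite{CLN};
\item for tamely ramified $B$, by Halle and Nicaise \cite[Corollary 4.23]{HN};
\item for semiabelian Jacobians, by Overkamp \cite{Ov}.
\end{itemize}
Overkamp and Suzuki then settled both the conjecture and the question. Our main purpose is to give a simpler proof of their result \cite[Theorem 1.1]{OS}:

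\begin{theorem}\label{main}
(i) If $T$ is a torus in (\ref{seq}), then $c(B)=c(T)+c(A)$.\\
(ii) For general $T$ this equality is false. It can fail when $T$, $B$, and $A$ are Abelian varieties, and it can fail when $T$ is an Abelian variety and $A$ is a torus.
\end{theorem}

Part (i) is proven in Section \ref{chaisec} and part (ii) in Section \ref{exsec}. In Section \ref{invsec}, which is not needed for Theorem \ref{main}, we also obtain short proofs of the other two theorems in the introduction of \cite{OS}. The first is due to Chai \cite[Theorem 6.7]{Chai} in characteristic zero and to Overkamp and Suzuki in general. (As reported in \cite{OS}, Vologodsky found it independently for finite residue fields.) The second is due to Chai, Yu, and de Shalit \cite{CY}.

\begin{theorem}\label{dual}
An Abelian variety $A$ over $K$ and its dual satisfy $c(A)=c(A^\vee)$.
\end{theorem}

\begin{theorem}\label{isog}
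Isogenous tori over $K$ have the same base change conductor.
\end{theorem}

Let us compare our arguments with the earlier ones. The plan for Theorem \ref{main}(i) is that of \cite{Chai} and \cite{OS}: one reduces to a statement about determinants of Lie algebras and deduces it from the surjectivity of $B(K)\to A(K)$. For finite residue fields, Chai does this with Haar measures. In general, Overkamp and Suzuki use a theorem of Liu, Lorenzini, and Raynaud \cite[Theorems 2.1 and 2.10]{LLR} which converts lengths into dimensions. That theorem rests on group smoothenings and sequences of dilatations, and it is applied through an induction on complexes of possibly non-smooth group schemes. We know of no later proof; the tame analogue in \cite{OV} builds on the methods of \cite{OS}.

We use neither that theorem nor the constructions behind it. We take one small congruence subgroup of $B(K)$, intersect it with $T(K)$, and project it to $A(K)$. The three resulting subgroups correspond to an exact sequence of lattices in the Lie algebras. Dividing by them gives an exact sequence of groups over the residue field, and the additivity of dimension finishes the proof. This can be read as Chai's Haar measure argument with dimensions in place of indices. The formula it yields (Theorem \ref{defect}) is known from \cite{LLR} and \cite{OS}; what is new is its direct proof.

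The counterexamples in \cite{OS} rely on cohomological estimates of Tan, Trihan, and Tsoi, and on arithmetic duality. We keep the two basic constructions used there, a Weil restriction and a push-out. We verify them by a congruence modulo $t^2$ and by comparing two discriminants.

The proofs of Theorem \ref{isog} in \cite{CY} and \cite{OS} use arithmetic duality as well, and it was observed in \cite[Section 2.4]{CLN} that this theorem implies additivity for tori. We prove the converse implication, with no duality. The idea comes from Swan's work on Grothendieck groups of integral representations \cite{Swan}. Only Theorem \ref{dual} needs a deep external result, namely Suzuki's local duality theorem \cite{Suz}.

The formation of N\'eron lft-models, and hence $c(-)$, is compatible with passing to the completion of the strict Henselisation \cite[10.1, Proposition 3]{BLR}. We therefore assume from now on that $K$ is complete, with algebraically closed residue field $k$ of characteristic $p\geq0$ and uniformiser $\pi$. All group schemes are commutative.

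\section{Proof of Chai's conjecture}\label{chaisec}

In this section we fix a sequence (\ref{seq}); until the last paragraph, $T$ need not be a torus. We regard $T(K)$ as a subgroup of $B(K)$ and $\Lie T$ as a subspace of $\Lie B$, and we denote all maps induced by $f$ again by $f$. The N\'eron mapping property gives $\ft\subseteq\fb$ and $f(\fb)\subseteq\fa$.

\subsection{Determinants}

The sequence $0\to\Lie T\to\Lie B\to\Lie A\to0$ is exact, so $\det\Lie B=\det\Lie T\otimes\det\Lie A$. Define an integer $\delta_K$ by the equality of lattices
$$\det\fb=\pi^{\delta_K}\,\det\ft\otimes\det\fa .$$
Choose $L$ such that $T$, $B$, and $A$ have semiabelian reduction over $L$, and define $\delta_L$ in the same way from the base change of (\ref{seq}). The following formula is standard (cf.\ \cite[Proposition 4.1.1]{CLN}, \cite[Proposition 2.9]{OS}).

\begin{lemma}\label{detlem}
We have $c(B)-c(T)-c(A)=\delta_K-\delta_L/e$.
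\end{lemma}
\begin{proof}
If $\pi_L$ is a uniformiser of $L$, then $(\det\fg)\otimes\Og_L=\pi_L^{e\,c(G)}\det\fg_L$ for $G=T,B,A$. Substituting this into the definition of $\delta_K$ gives $e\,c(B)+\delta_L=e\,\delta_K+e\,c(T)+e\,c(A)$.
\end{proof}

\subsection{Congruence subgroups}

For a semiabelian variety $G$ and $n\geq1$, let $U_G^n$ be the kernel of the surjection $G(K)=\mathscr{G}(\Og_K)\to\mathscr{G}(\Og_K/\pi^n)$. We use four standard facts.
\begin{itemize}
\item[(a)] The $U_G^n$ form a basis of neighbourhoods of $0$ for the valuation topology on $G(K)$, and $G(K)$ is complete.
\item[(b)] Since $\pi^n\Og_K/\pi^{2n}\Og_K$ is an ideal of square zero, there is an isomorphism
$$U_G^n/U_G^{2n}\cong\pi^n\fg/\pi^{2n}\fg,$$
natural in $G$. For $n\leq m\leq 2n$ it takes $U_G^m/U_G^{2n}$ to $\pi^m\fg/\pi^{2n}\fg$.
\item[(c)] The group $G(K)/U_G^n$ is, functorially in $G$, the group of $k$-points of a smooth $k$-group scheme $\Gr_nG$ of dimension $n\dim G$, the Greenberg transform of $\mathscr{G}$ modulo $\pi^n$ (\cite[9.6]{BLR}, \cite{BGA}). Its component group is that of $\mathscr{G}_k$, which is finitely generated \cite[Proposition 3.5]{HN}.
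\item[(d)] If $\Lambda$ is a lattice with $\pi^{2n}\fg\subseteq\Lambda\subseteq\pi^n\fg$, then $\Lambda/\pi^{2n}\fg$ is, via (b), a closed connected subgroup of $\Gr_{2n}G$ of codimension $\ell(\fg/\Lambda)$.
\end{itemize}
To see (d), choose a basis $(v_i)$ of $\fg$ with $\Lambda=\bigoplus\pi^{a_i}\Og_Kv_i$. Choose \'etale coordinates on $\mathscr{G}$ which vanish along the unit section and whose differentials are dual to the $v_i$. An \'etale map induces isomorphisms between the fibres of the truncation maps of Greenberg transforms. Hence these coordinates identify $\ker(\Gr_{2n}G\to\mathscr{G}_k)$, as a variety, with the affine space $\prod_i\pi\Og_K/\pi^{2n}\Og_K$. They take $\Lambda/\pi^{2n}\fg$ to $\prod_i\pi^{a_i}\Og_K/\pi^{2n}\Og_K$, which is closed and irreducible of dimension $\sum_i(2n-a_i)$.

Now fix an integer $r\geq1$ such that
$$\pi^r\fa\subseteq f(\fb)\qquad\text{and}\qquad\pi^r(\fb\cap\Lie T)\subseteq\ft .$$
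The next lemma is a form of Hensel's lemma. It says that the same $r$ works for the groups.

\begin{lemma}\label{hensel}
For all sufficiently large $m$,
$$U_A^{m+r}\subseteq f(U_B^m)\subseteq U_A^m\qquad\text{and}\qquad U_T^m\subseteq T(K)\cap U_B^m\subseteq U_T^{m-r}.$$
\end{lemma}
\begin{proof}
The two inclusions not involving $r$ hold by functoriality. Let $j>r$, so that $j+r+1\leq2j$. We have $\pi^{j+r}\fa\subseteq f(\pi^j\fb)$ and $\Lie T\cap\pi^{j+r+1}\fb\subseteq\pi^{j+1}\ft$. By (b) with $n=j$, these give
$$U_A^{j+r}\subseteq f(U_B^j)+U_A^{j+r+1}\qquad\text{and}\qquad U_T^j\cap U_B^{j+r+1}\subseteq U_T^{j+1}.$$

Let $m>r$ and $a\in U_A^{m+r}$. Applying the first inclusion for $j=m,m+1,\dots$, we find $b_j\in U_B^j$ with $a=\sum_{j\geq m}f(b_j)$. By (a), the series $\sum b_j$ converges to a preimage of $a$ in $U_B^m$.

Since $T\to B$ is a closed immersion, $T(K)$ carries the topology induced from $B(K)$. So (a) gives $T(K)\cap U_B^m\subseteq U_T^{r+1}$ for large $m$. Applying the second inclusion for $j=r+1,\dots,m-r-1$ improves this to $T(K)\cap U_B^m\subseteq U_T^{m-r}$.
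\end{proof}

\subsection{Counting dimensions}

By a \emph{$k$-group} we mean a smooth $k$-group scheme with finitely generated component group. Reduced closed subgroups of $k$-groups, and quotients by connected ones, are again $k$-groups. For a homomorphism $\varphi\colon X\to Y$ of $k$-groups, put
$$\codim\varphi:=\dim Y^0/\varphi(X^0)=\dim Y-\dim X+\dim\ker\varphi .$$
The following observation is also used in \cite[proof of Theorem 2.11]{OS}.

\begin{lemma}\label{fglem}
We have $\codim\varphi=0$ if and only if $Y(k)/\varphi(X(k))$ is finitely generated.
\end{lemma}
\begin{proof}
Let $Q=Y^0/\varphi(X^0)$. The map $Q(k)\to Y(k)/\varphi(X(k))$ has finitely generated kernel and cokernel. It remains to see that $Q=0$ if $Q(k)$ is finitely generated. As $Q$ is connected, $Q(k)$ is $l$-divisible for a prime $l\neq p$. So $Q(k)$ is finite, and hence $Q=0$.
\end{proof}

\begin{theorem}\label{defect}
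For all sufficiently large $n$, we have $\delta_K=\codim(\Gr_{2n}B\to\Gr_{2n}A)$. Moreover, $\delta_K\geq0$, with equality if and only if $\Delta:=A(K)/f(B(K))$ is finitely generated.
\end{theorem}
\begin{proof}
Let $n\geq2r$ be so large that Lemma \ref{hensel} holds for $m:=n+r$. Put
\begin{align*}
V_B&:=U_B^m, & V_T&:=T(K)\cap V_B, & V_A&:=f(V_B),\\
\Lambda_B&:=\pi^m\fb, & \Lambda_T&:=\Lie T\cap\Lambda_B, & \Lambda_A&:=f(\Lambda_B).
\end{align*}
Let $G$ be one of $T,B,A$. Lemma \ref{hensel} and the choice of $r$ show that
$$U_G^{2n}\subseteq V_G\subseteq U_G^n\qquad\text{and}\qquad\pi^{2n}\fg\subseteq\Lambda_G\subseteq\pi^n\fg .$$
The isomorphism (b) takes $V_B/U_B^{2n}$ to $\Lambda_B/\pi^{2n}\fb$. Being natural, it respects preimages in $T$ and images in $A$, so it takes $V_G/U_G^{2n}$ to $\Lambda_G/\pi^{2n}\fg$ in all three cases. By (d), $G(K)/V_G$ is therefore the group of points of a quotient $\overline{G}$ of $\Gr_{2n}G$, and
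$$\dim\overline{G}=\ell(\fg/\Lambda_G).$$

By construction, the sequence $0\to\Lambda_T\to\Lambda_B\to\Lambda_A\to0$ is exact, so $\det\Lambda_B=\det\Lambda_T\otimes\det\Lambda_A$. Since $\det\Lambda_G=\pi^{\ell(\fg/\Lambda_G)}\det\fg$, this means that
$$\delta_K=\dim\overline{T}-\dim\overline{B}+\dim\overline{A}.$$
Also by construction, the homomorphisms of $k$-groups $\overline{T}\to\overline{B}\xrightarrow{\bar f}\overline{A}$ give an exact sequence
$$0\to\overline{T}(k)\to\overline{B}(k)\to\overline{A}(k)\to\Delta\to0 .$$
Thus $\overline{T}\to(\ker\bar f)_{\mathrm{red}}$ is bijective on points, and Lemma \ref{fglem} gives $\dim\ker\bar f=\dim\overline{T}$. Hence $\delta_K=\codim\bar f$, and Lemma \ref{fglem} yields the second claim. The first claim follows because $V_A/U_A^{2n}$ is the image of the connected group $V_B/U_B^{2n}$, so that $\bar f$ and $\Gr_{2n}B\to\Gr_{2n}A$ have the same codimension.
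\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
A torus over a complete discretely valued field with algebraically closed residue field has trivial $H^1$ (\cite[X, \S7]{Serre}, \cite[Lemma 4.3]{Chai}). Hence $B(K)\to A(K)$ and $B(L)\to A(L)$ are surjective. Theorem \ref{defect} gives $\delta_K=\delta_L=0$, and Lemma \ref{detlem} concludes the proof.
\end{proof}

\section{Counterexamples}\label{exsec}

The two propositions of this section prove Theorem \ref{main}(ii).

\subsection{Construction I: Abelian varieties}

Let $p>0$ be arbitrary, let $K=k(\!(t)\!)$, and let $E$ be a supersingular elliptic curve over $k$. Let $L=K(z)$, where $z^p-z=t^{-(2p-1)}$. This is a cyclic extension of degree $p$ with ramification break $2p-1$ \cite[IV, \S2, Exercise 5]{Serre}. Its Galois group therefore acts trivially on $\Og_L/\pi_L^{2p}=\Og_L/t^2$.

Put $A:=E_K$ and $B:=\Res_{L/K}E_L$. Let $f\colon B\to A$ be the trace map $P\mapsto\sum_\sigma\sigma P$, and let $T$ be its kernel. Over $L$, the map $f$ becomes the sum map from a product of $p$ copies of $E_L$ to $E_L$. So we obtain an exact sequence (\ref{seq}) of Abelian varieties, which splits over $L$ and whose terms have good reduction over $L$.

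\begin{proposition}
For this sequence, $c(B)>c(T)+c(A)$.
\end{proposition}
\begin{proof}
The splitting gives $\delta_L=0$. By Lemma \ref{detlem} and Theorem \ref{defect}, it suffices to show that $\Delta$ is not finitely generated.

Write $P\in B(K)=E(\Og_L)$ as $P_0+P_1$, with $P_0\in E(k)$ and $P_1$ in the kernel of reduction. The formal group of $E$ has height $2$, so $pP_1\equiv0$ modulo $\pi_L^{p^2}$. As $p^2\geq2p$, this congruence also holds modulo $t^2$. Since the Galois group acts trivially modulo $t^2$, we get
$$f(P)=pP=pP_0\qquad\text{in }E(\Og_L/t^2).$$
The map $E(\Og_K/t^2)\to E(\Og_L/t^2)$ is injective, so $\Delta$ surjects onto $E(\Og_K/t^2)/E(k)\cong k$. This group is infinite and killed by $p$, so it is not finitely generated.
\end{proof}

\subsection{Construction II: an extension of a torus by an elliptic curve}

Let $K$ be the completed maximal unramified extension of $\Q_2$. Consider the elliptic curve $E$, its subgroup $F$ of order $2$ generated by $(0,0)$, and the quotient $E'=E/F$ \cite[III, Example 4.5]{Sil}:
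$$E\colon\ y^2=x^3-x,\qquad\qquad E'\colon\ y^2=x^3+4x .$$
Identify $F$ with $\boldsymbol{\mu}_2\subseteq\Gm$ and put $B:=(E\times\Gm)/F$, with $F$ embedded diagonally. Since $\Gm/F\cong\Gm$, there are two exact sequences
\begin{equation}\label{two}
0\to\Gm\to B\to E'\to0\qquad\text{and}\qquad0\to E\to B\to\Gm\to0 .
\end{equation}

\begin{proposition}
We have $c(B)\neq c(E)+c(\Gm)$.
\end{proposition}
\begin{proof}
We have $c(\Gm)=0$, so Theorem \ref{main}(i) applied to the first sequence gives $c(B)=c(E')$. It remains to show that $c(E)\neq c(E')$.

Both curves have $j=1728$, hence potentially good reduction. If a Weierstrass equation has discriminant $D$ and invariant differential $\omega$, then $D\omega^{\otimes12}$ depends only on the curve. For a minimal equation, $\omega$ generates the invariant differentials of the N\'eron model. Comparing minimal equations over $K$ and over a field of good reduction, we see that the base change conductor equals $v_K(D_{\min})/12$. It is therefore congruent to $v_K(D)/12$ modulo $\Z$ for any equation. The two equations above have discriminants $2^6$ and $-2^{12}$. Hence $c(E)\in\frac12+\Z$ and $c(E')\in\Z$.
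\end{proof}

\begin{remark}
Replace $\Gm$ by the curve $C\colon y^2+xy=x^3+x$, which has discriminant $-63$ and the point $(0,0)$ of order $2$. Then $c(C)=c(C/F)=0$, so the two sequences corresponding to (\ref{two}) cannot both be additive. Thus additivity also fails for Abelian varieties in mixed characteristic.
\end{remark}

\section{Invariance under isogeny and duality}\label{invsec}

An isogeny whose degree $N$ is invertible in $k$ divides multiplication by $N$. It therefore induces isomorphisms on the Lie algebras of the N\'eron lft-models over $K$ and over $L$, and it preserves $c(-)$. This proves Theorems \ref{dual} and \ref{isog} if $p=0$, so we assume that $p>0$.

\subsection{Additive functions and finite group schemes}

Let $\mathcal{C}$ be either the class of tori or the class of Abelian varieties over $K$. Let $d\colon\mathcal{C}\to\Q$ be a function which is additive in short exact sequences and invariant under isogenies of degree prime to $p$. For a finite subgroup scheme $F$ of some $G\in\mathcal{C}$, put
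$$d(F):=d(G)-d(G/F).$$

\begin{proposition}\label{dev}
(i) The number $d(F)$ depends only on the isomorphism class of $F$, and $d(F)=d(F')+d(F/F')$ for all $F'\subseteq F$.\\
(ii) If $F$ is of multiplicative type, then $d(F)=0$.
\end{proposition}
\begin{proof}
(i) Suppose that $F$ embeds into both $G$ and $G'$. Then $(G\times G')/F$ is an extension of $G/F$ by $G'$, and also of $G'/F$ by $G$. Hence $d(G')+d(G/F)=d(G)+d(G'/F)$. The second claim follows from the embedding $F/F'\subseteq G/F'$.

(ii) By (i), we may assume that $F$ is simple and killed by $p$. It suffices to find an isogeny $\alpha\colon G\to G$ in $\mathcal{C}$ whose kernel has $p$-primary part isomorphic to $F$, for then $d(F)=d(\ker\alpha)=d(G)-d(G)=0$.

First choose $H\in\mathcal{C}$ with an endomorphism $\phi$ whose kernel is $\boldsymbol{\mu}_p$. For tori, take $H=\Gm$ and $\phi=p$. For Abelian varieties, take an ordinary elliptic curve over $\F_p$ with its Frobenius endomorphism, form the canonical lift over $W(k)$ \cite[V, \S3]{Mes}, and base change along $W(k)\to K$.

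The character group of $F$ is a simple Galois module over $\F_p$. Wild inertia is a normal pro-$p$ subgroup, so it has non-zero invariants in this module and hence acts trivially. The action thus factors through a cyclic group $\Gamma=\Gal(M/K)$ of order prime to $p$. Put $G:=\Res_{M/K}H_M$. Then $\Gamma$ and $\phi$ act on $G$ and commute. The kernel $N$ of $\phi$ on $G$ is $\Res_{M/K}\boldsymbol{\mu}_p$, whose character group is $\F_p[\Gamma]$. This ring is a product of fields, and every simple module is one of its factors. So $F\cong\bar\epsilon N$ for an idempotent $\bar\epsilon\in\F_p[\Gamma]$.

Lift $\bar\epsilon$ to an element $\epsilon\in\Z[\Gamma]$ which is idempotent modulo $p^2$, and put
$$\alpha:=(1-\epsilon)+\epsilon\phi .$$
On $G[p^2]=(1-\epsilon)G[p^2]\times\epsilon G[p^2]$, the map $\alpha$ is the identity on the first factor and $\phi$ on the second. Hence $(\ker\alpha)[p^2]=\bar\epsilon N\cong F$, which is killed by $p$. It follows that $\ker\alpha$ contains no non-zero torus or Abelian variety, so it is finite, and that its $p$-primary part is $\bar\epsilon N$.
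\end{proof}

\subsection{Tori}

\begin{proof}[Proof of Theorem \ref{isog}]
By Theorem \ref{main}(i), Proposition \ref{dev} applies to $d=c$ on the class of tori. Every finite subgroup scheme of a torus is of multiplicative type.
\end{proof}

\subsection{Abelian varieties}

For an Abelian variety $A$ over $K$, let $\bG(A)$ be the pro-algebraic group $\varprojlim_n(\Gr_nA)^{\mathrm{perf}}$. It has finite component group. Suzuki embeds the category of pro-algebraic groups, exactly and fully faithfully, into a category of sheaves over $k$ \cite[Proposition (2.3.4)]{Suz}. Write $X^*:=\mathbf{Ext}^1(X,\Q/\Z)$ for the sheaf Ext in that category. We use the following results.
\begin{itemize}
\item[(D1)] There are cohomology sheaves $\mathbf{H}^i(K,A)$, with the usual long exact sequences and with $\mathbf{H}^0(K,A)=\bG(A)$. There is an isomorphism $\mathbf{H}^1(K,A)\cong\bG(A^\vee)^*$, natural in $A$ \cite[Proposition (3.4.3) and Theorem (7.2)]{Suz}.
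\item[(D2)] For pro-algebraic $X$, the sheaf $\mathbf{Hom}(X,\Q/\Z)$ is the Pontryagin dual of $\pi_0(X)$. If $X$ is the perfection of an algebraic group with unipotent identity component, then $X^*$ is the perfection of an algebraic group of the same dimension (\cite[Proposition (2.4.1)]{Suz}, \cite[Proposition 1.2.1]{Beg}).
\end{itemize}
The proof of the next lemma follows the pattern of \cite[Lemma 4.7]{OS}.

\begin{lemma}\label{duallem}
If (\ref{seq}) consists of Abelian varieties, then it has the same invariant $\delta_K$ as the dual sequence $0\to A^\vee\to B^\vee\to T^\vee\to0$.
\end{lemma}
\begin{proof}
Put $D:=\coker(\bG(B)\to\bG(A))$ and $D':=\coker(\bG(B^\vee)\to\bG(T^\vee))$. By Lemma \ref{hensel}, $D$ is the perfection of $\coker(\Gr_{2n}B\to\Gr_{2n}A)$ for large $n$, and similarly for $D'$. By Theorem \ref{defect}, we must show that $\dim D=\dim D'$. Poincar\'e reducibility shows that $D'$ is killed by a positive integer. Its identity component is therefore unipotent, and $\dim D'^*=\dim D'$ by (D2).

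By (D1),
$$D\cong\ker\bigl(\mathbf{H}^1(K,T)\to\mathbf{H}^1(K,B)\bigr)\cong\ker\bigl(\bG(T^\vee)^*\to\bG(B^\vee)^*\bigr).$$
Put $I:=\bG(B^\vee)/\bG(A^\vee)$, so that $D'=\bG(T^\vee)/I$. We have exact sequences
\begin{gather*}
\mathbf{Hom}(I,\Q/\Z)\to D'^*\to\bG(T^\vee)^*\to I^*,\\
\mathbf{Hom}(\bG(A^\vee),\Q/\Z)\to I^*\to\bG(B^\vee)^*,
\end{gather*}
whose first terms are finite by (D2). They give a homomorphism $D'^*\to D$ with finite kernel and cokernel. Hence $\dim D=\dim D'^*=\dim D'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Put $d(A):=c(A)-c(A^\vee)$. By Lemma \ref{detlem}, and Lemma \ref{duallem} over both $K$ and $L$, the function $d$ is additive. It is invariant under isogenies of degree prime to $p$, so Proposition \ref{dev} applies.

We claim that $d(F)=0$ for every finite subgroup scheme $F$ of an Abelian variety $A$. We may assume that $F$ is simple. Then one of three cases occurs.
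\begin{itemize}
\item $F$ is of multiplicative type. This is Proposition \ref{dev}(ii).
\item $F$ is \'etale. Its Cartier dual $F^D$ is of multiplicative type and is the kernel of $(A/F)^\vee\to A^\vee$. Hence $0=d(F^D)=d((A/F)^\vee)-d(A^\vee)=d(F)$.
\item $K$ has characteristic $p$ and $F\cong\boldsymbol{\alpha}_p$. Then $F$ also embeds into a supersingular elliptic curve $E$ over $K$. Elliptic curves are self-dual, so $d(F)=d(E)-d(E/F)=0$.
\end{itemize}
Thus $d$ is invariant under all isogenies. Since $A$ is isogenous to $A^\vee$, we get $d(A)=d(A^\vee)=-d(A)$, and so $d(A)=0$.
\end{proof}

\end{document}
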